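\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\UZ}{{}_{\mathbb{Z}}\mathbf{U}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
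\newcommand{\fZ}{\tilde{\mathfrak{Z}}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bom}{\boldsymbol{\omega}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\SSu}{SS}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{\mathbf{Ind}}
\DeclareMathOperator{\Res}{\mathbf{Res}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Characteristic cycles, one vertex at a time]
{Characteristic cycles of Lusztig sheaves and Nakajima's quiver varieties, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Lan proved that characteristic cycles identify the Grothendieck groups of localized Lusztig sheaves with the top integral Borel--Moore homology of Nakajima's quiver and tensor product varieties, and deduced Nakajima's conjecture on tensor products. We give a shorter proof, based on two computations at a single vertex. At a sink we find that the matrix of microlocal multiplicities is unitriangular. At a source the raising and lowering functors are Radon transforms, whose conormal bundles reduce to Hecke correspondences. The proof uses neither the crystal isomorphism theorems nor the categorification theorems for the modules.
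\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $\fg$ be the Kac--Moody algebra of a symmetric generalized Cartan matrix indexed by $I$, with Chevalley generators $e_i,f_i$. We write $\bU(\fg)$ for its enveloping algebra, $\UZ(\fg)$ for the integral form given by divided powers, and $\bU_v(\fg)$ for the quantum group. A dominant weight $\lambda$ is recorded by the numbers $\omega_i=\langle i,\lambda\rangle$. The corresponding simple module is $L_1(\lambda)$. Its highest weight vector $v_\lambda$ generates the lattice ${}_{\bZ}L_1(\lambda)=\UZ^-(\fg)v_\lambda$.

\subsection{Background}

\subsubsection{Sheaves on framed quivers}
Lusztig \cite{Lu91} constructed $\bU_v^-(\fg)$ and its canonical basis from perverse sheaves on spaces of quiver representations. Zheng \cite{Zh} obtained integrable modules by adding a framing and localizing, and Li \cite{Li} studied the singular supports of the resulting sheaves. In the version of Fang, Lan and Xiao \cite{FLX,FLt}, one framing gives a Grothendieck group $\mL(\omega)$ that realizes a simple module. Two framings give a group $\mL(\omega^1,\omega^2)$ that realizes a tensor product.

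\subsubsection{Quiver varieties}
Nakajima \cite{Na98,NaT} defined actions of $\fg$ on the top Borel--Moore homology of a Lagrangian quiver variety $\fL(\omega)$ and of a tensor product variety $\fZ$; see also \cite{Ma}. There is a canonical isomorphism $\varphi^\omega$ from the first module to $L_1(\lambda)$. He conjectured that the second module has a tensor product decomposition extending a certain Thom isomorphism \cite[Conjecture 5.6]{NaT}, and proved this in type $ADE$. The stable envelopes of Maulik and Okounkov \cite{MO} give it in general.

\subsubsection{Characteristic cycles}
Kashiwara and Saito \cite{KSa} matched simple Lusztig sheaves with components of the nilpotent variety, by identifying both sets with the crystal $B(\infty)$. Hennecart \cite{He} proved that, without framing, the characteristic cycle map is an isomorphism of algebras over $\bZ$. Fang and Lan \cite{FL} then proved the two theorems below. Their proof combines these results with the categorification theorems of \cite{FLX,FLt}, Saito's crystal \cite{Sa}, monomial bases on both sides, and the character of the homology of $\fZ$.

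\subsection{The results of the present paper}
The notation is explained in Sections \ref{sec:sheaves} and \ref{sec:varieties}. The subscript $-1$ is specialization at $v=-1$, the superscript $\psi$ is a sign twist, and $\CC^s$ is the stable part of the characteristic cycle.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{FL}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] The map $\CC^s$ induces an isomorphism of $\UZ(\fg)$-modules
\[
\mL(\omega^1,\omega^2)^\psi_{-1}\longrightarrow\bH(\fZ,\bZ).
\]
\item[(b)] It also induces an isomorphism $\mL(\omega)^\psi_{-1}\to\bH(\fL(\omega),\bZ)$. The composite $\varphi^\omega\CC^s$ is the canonical isomorphism $\chi^{\omega,\psi}_{-1}$, that is, the unique module isomorphism onto ${}_{\bZ}L_1(\lambda)$ taking the constant sheaf in degree $0$ to $v_\lambda$.
\item[(c)] In both cases there is a bijection $L\mapsto Z$ from the simple sheaves that survive localization to the irreducible components such that, for the refined string order,
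\[
\CC^s(L)=[Z]+\sum_{Z'\succ Z}c_{Z,Z'}[Z'],\qquad c_{Z,Z'}\in\mathbb N.
\]
\end{enumerate}
\end{theorem}

Removing the twist from the operators on both sides does not change $\CC^s$. So this also gives the comparison at $v=-1$ in \cite[Corollaries 1.6 and 1.7]{FL}.

\begin{theorem}[{\cite[Theorem 1.5]{FL}}]\label{conj}
Twisted restriction induces an isomorphism of $\UZ(\fg)$-modules
\[
\Delta^\psi:\mL(\omega^1,\omega^2)^\psi_{-1}\longrightarrow\mL(\omega^2)^\psi_{-1}\otimes\mL(\omega^1)^\psi_{-1}.
\]
The isomorphism $\delta=(\CC^s\otimes\CC^s)\Delta^\psi(\CC^s)^{-1}$ satisfies
\[
\delta(\mathrm{Th}(c))=c\otimes[\fL(0,\omega^1)]\qquad\text{for all }c\in\bH(\fL(\omega^2),\bZ),
\]
where $\mathrm{Th}$ is the Thom map. Over $\bQ$ it is the only $\fg$-module isomorphism with this property. Thus Nakajima's conjecture holds.
\end{theorem}

Characteristic cycles are unchanged by Fourier transform, so we may make any given vertex a sink or a source. The proof consists of one computation in each case.

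At a sink we obtain a recursion for microlocal multiplicities. It gives unitriangularity directly, for every ordering of the vertices. A triangular matrix allows only one bijection $\Phi$ with $\Phi(L)\subset\SSu(L)$, so all the bijections obtained in this way coincide. This observation replaces the crystal theorems and the monomial bases, and shows that localization corresponds to stability.

At a source, a transversality argument identifies both the raising and the lowering functors with Nakajima's operators. The module structure on the sheaf side is then a consequence, and the categorification theorems are not needed. The two theorems for generic $v$ that \cite[Theorems 1.1 and 1.2]{FL} recall from \cite{FLX,FLt} are neither used nor reproved here.

Several ingredients are due to others. Lemma \ref{sink} follows the singular support argument of \cite[Section 6]{KSa}. String orders were used to compare bases in \cite{Ba}, and the refined order comes from \cite{FLXs}. The variety $\Pi$ and the generators in Proposition \ref{framed} appear in \cite{Li}, where the two stability conditions are compared by means of crystals. The reduction to Grassmannians and the use of stability for transversality go back to \cite{Na98}. Compare \cite{We,BL} for quantized quiver varieties, and \cite[Section 4.3]{La} for the Radon description of the functors. The $\mathfrak{sl}_2$ argument in Section \ref{sec:conj} is the principle used at the end of the proof of \cite[Theorem 1.4]{FL}.

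\subsection{The structure of the present paper}
Sections \ref{sec:cc}--\ref{sec:varieties} contain the definitions, the results that we quote, and two short lemmas on quiver varieties. Both theorems are proved in Section \ref{sec:proof}.

\subsection*{Convention}
Varieties are complex and sheaf functors are derived. As usual, Lusztig's results are used over $\bC$, with the Fourier--Sato transform in place of the Fourier--Deligne transform. We write $\bH(-,\bZ)$ for top Borel--Moore homology, summed over all dimension vectors. For our varieties it is the free abelian group on the irreducible components.

\section{Preliminaries}\label{sec:cc}

Let $A$ be a constructible complex on a smooth variety $X$. It has a singular support $\SSu(A)\subset T^*X$, a characteristic cycle $\CC(A)$, and a function $\eu(A)$ giving the Euler characteristics of its stalks. We use three standard facts.

\begin{enumerate}
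\item[(C1)] The cycle $\CC(A)$ is additive in distinguished triangles and depends only on $\eu(A)$. Verdier duality preserves $\eu(A)$. For perverse $A$ the cycle is effective, with support $\SSu(A)$. Each of its components is the conormal variety of its projection to $X$. Smooth pullback, shifted by the relative dimension, and direct image under a closed embedding preserve multiplicities: they replace the conormal variety of a subvariety by that of its inverse image or image. The singular support of an equivariant complex lies in the zero fibre of the moment map. See \cite[Chapters VIII--X]{KS} and \cite[Section 2]{He}.

\item[(C2)] Let $Y\subset X_1\times X_2$ be smooth and closed. Suppose that $q_1:Y\to X_1$ is smooth of relative dimension $d$ and that $q_2:Y\to X_2$ is proper. Let $B$ be the bundle over $Y$ of pairs of covectors $(\xi_1,\xi_2)$ with $q_1^*\xi_1=q_2^*\xi_2$, and let $b_k:B\to T^*X_k$ be the projections. Then
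\[
\CC(q_{2*}q_1^*A[d])=b_{2*}b_1^!\CC(A),
\]
where $b_1^!$ is the refined pullback. This combines \cite[Propositions 9.4.2 and 9.4.3]{KS}; see \cite[Section 6]{He}.

\item[(C3)] The Fourier--Sato transform of monodromic complexes on a vector bundle $E$ preserves $\SSu$ and $\CC$, under the canonical identification $T^*E\cong T^*E^*$. See \cite[Theorem 5.5.5 and Exercise IX.7]{KS} and \cite{Br}.
\end{enumerate}

\section{Lusztig sheaves and their localizations}\label{sec:sheaves}

\subsection{Lusztig sheaves and nilpotent varieties}\label{sec:lus}
Let $Q=(I,H,\Omega)$ be any quiver without loops. Here $H=\Omega\sqcup\bar\Omega$ is the set of arrows $h:h'\to h''$ of its double. The Euler form is $\langle\alpha,\beta\rangle_Q=\sum_i\alpha_i\beta_i-\sum_{h\in\Omega}\alpha_{h'}\beta_{h''}$. For a graded space $V$ of dimension $\nu$, put
\[
\bE_V=\bigoplus_{h\in\Omega}\Hom(V_{h'},V_{h''}),\qquad
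T^*\bE_V=\bigoplus_{h\in H}\Hom(V_{h'},V_{h''}),\qquad
G_V=\prod_i\GL(V_i).
\]
Fix signs with $\varepsilon(\bar h)=-\varepsilon(h)$ and use the symplectic form $\sum_h\varepsilon(h)\tr(x_hx'_{\bar h})$. The cotangent bundle is then the same symplectic space for all orientations. By (C3), the Fourier transforms between orientations change neither $\SSu$ nor $\CC$.

The moment map has components $\mu_i=\sum_{h''=i}\varepsilon(h)x_hx_{\bar h}$, and $\Lambda_V$ is the set of nilpotent points of $\mu^{-1}(0)$. At a point of $T^*\bE_V$ put
\[
\epsilon_i=\operatorname{codim}_{V_i}\sum_{h''=i}\Img x_h,\qquad
\epsilon_i^*=\dim\bigcap_{h'=i}\Ker x_h .
\]
For a closed set $Z$ let $\epsilon_i(Z)$ and $\epsilon_i^*(Z)$ be the minimum values on $Z$. For a complex, take the minimum values on its singular support.

A flag of type $\bnu=(n_1i_1,\dots,n_mi_m)$ is a chain $V=V^0\supset\dots\supset V^m=0$ with $V^{l-1}/V^l$ of dimension $n_li_l$. The pairs consisting of a point of $\bE_V$ and an invariant flag form a smooth variety. Let $L_{\bnu}$ be the direct image on $\bE_V$ of its constant perverse sheaf. The simple perverse sheaves that occur up to shift in some $L_{\bnu}$ form a set $\mP_\nu$.

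Let $V''\subset V$ and $V'=V/V''$ have dimensions $\nu''$ and $\nu'$. Let $P\subset G_V$ and $F\subset\bE_V$ consist of the elements preserving $V''$, and let $\kappa:F\to\bE_{V'}\times\bE_{V''}$ be the projection. The functor $\Ind$ pulls back by $\kappa$, extends equivariantly to $G_V\times^PF$, and pushes forward to $\bE_V$, with the shift
\begin{equation}\label{shift}
\sum_i\nu'_i\nu''_i+\sum_{h\in\Omega}\nu'_{h'}\nu''_{h''}\equiv\langle\nu',\nu''\rangle_Q\pmod 2 .
\end{equation}
Restriction is $\Res A=\kappa_!(A|_F)[-\langle\nu',\nu''\rangle_Q]$. Both functors preserve sums of shifts of Lusztig sheaves, and $\Ind(L_{\bnu'}\boxtimes L_{\bnu''})=L_{\bnu'\bnu''}$. We set $\mF_i^{(r)}=\Ind(L_{ri}\boxtimes-)$.

We quote the following from \cite{Lu91}.
\begin{enumerate}
\item[(L1)] The variety $\Lambda_V$ is Lagrangian. Every point of $\SSu(L_{\bnu})$ lies in $\Lambda_V$ and preserves a flag of type $\bnu$ (12.9, and 13.3 with its proof).
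\item[(L2)] Fourier transforms preserve $\mP_\nu$ and commute with $\Ind$ (5.4; see also \cite[Section 10.4]{Ac}).
\item[(L3)] For each $t$ there is a bijection $\pi_i$ from $\{L\in\mP_\nu:\epsilon_i(L)=t\}$ to $\{K\in\mP_{\nu-ti}:\epsilon_i(K)=0\}$. The complex $\mF_i^{(t)}\pi_iL$ is the sum of $L$ and of shifts of simple sheaves with $\epsilon_i>t$ (6.4).
\item[(L4)] For each $t$ there is a bijection $\rho_i$ from the components in degree $\nu$ with $\epsilon_i=t$ to the components in degree $\nu-ti$ with $\epsilon_i=0$. It restricts a general point to the subspace in which $V_i$ is replaced by $\sum_{h''=i}\Img x_h$ (12.5).
\item[(L5)] $|\mP_\nu|=\dim\bU_v^-(\fg)_\nu$ (10.17).
\end{enumerate}
Lusztig states (L3) for a sink $i$, using the generic value of $\epsilon_i$ on the support of $L$. At a sink $\epsilon_i$ is a function on $\bE_V$, so this value is our $\epsilon_i(L)$. The general case follows from (L2).

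We also use transposition, which identifies representations of $Q$ on $V$ with representations of the opposite quiver on $V^*$. It reverses flags and the order of induction, preserves Lusztig sheaves and nilpotent varieties, and exchanges $\epsilon_i$ with $\epsilon_i^*$.

\subsection{Framed quivers and localizations}\label{sec:loc}
We recall the definitions of \cite[Section 4]{FL}, where $Q$ is acyclic. The quiver $Q^{(2)}$ has extra vertices $i^1,i^2$ and arrows $i\to i^1$, $i\to i^2$. On the extra vertices put spaces $W^1,W^2$ of dimensions $\omega^1,\omega^2$, and write $W=W^1\oplus W^2$ and $\omega=\omega^1+\omega^2$. A point of $T^*\bE_{V\oplus W}$ is a triple $(x,y,z)$, with $y=(y^1,y^2):V\to W$ and $z=(z^1,z^2):W\to V$. Let $\mD_\nu$ be the derived category of $\bE_{V\oplus W}$, equivariant for $G_V$ and for the torus that scales the spaces $W_i$.

Choose flag types $\bom^k$ for $W^k$ that use each vertex once. Let $\mP_{\nu,\omega^1,\omega^2}$ consist of the simple summands, up to shift, of the complexes $L_{\bnu'\bom^1\bnu''\bom^2}$, where $\bnu',\bnu''$ involve only vertices in $I$. Sums of their shifts form a category $\mQ_\nu\subset\mD_\nu$.

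Suppose that $i\in I$ is a source. The arrows leaving $i$ give a map
\[
\sigma:V_i\longrightarrow\tilde V=W_i\oplus\bigoplus_{h\in H,\,h'=i}V_{h''},\qquad\tilde\nu_i=\dim\tilde V .
\]
Let $\bE^\circ$ be the open set where $\sigma$ is injective, and $\dot\bE$ the space of the other arrows. Taking $U=\Img\sigma$ gives a principal $\GL(V_i)$-bundle
\[
\phi:\bE^\circ\longrightarrow X=\dot\bE\times\mathrm{Gr}(\nu_i,\tilde V).
\]
Primes denote the same objects for $\nu'=\nu-ri$. Let $Y\subset X'\times X$ be the set where the components in $\dot\bE$ agree and $U'\subset U$, with projections $q'$ and $q$. The functor $\mE_i^{(r)}:\mD_\nu\to\mD_{\nu'}$ restricts to $\bE^\circ$, descends along $\phi$, applies $q'_*q^*[-r\nu_i]$, pulls back by $\phi'$, and extends by zero. Let $\mN_i\subset\mD_\nu$ consist of the complexes vanishing on $\bE^\circ$.

For general $i$ these definitions are transported by Fourier transform from an orientation in which $i$ is a source. One can reverse the arrows leading from the set of predecessors of $i$ to its complement in $I$. These arrows are scaled by a one-parameter subgroup of our group, so all objects of $\mD_\nu$ are monodromic.

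Let $\mN$ be the thick subcategory generated by the $\mN_i$, $i\in I$. The group $\mL(\omega^1,\omega^2)$ is the sum over $\nu$ of the split Grothendieck groups of the images of $\mQ_\nu$ in $\mD_\nu/\mN$, with $v$ acting as the shift $[1]$. A single framing is the special case $\mL(\omega)=\mL(0,\omega)$. The functors $\mE_i^{(r)}$ and $\mF_i^{(r)}$ preserve these image categories \cite{FLX,FLt}. This is presupposed in the statement of Theorem \ref{main} and has no other role in the proof.

\subsection{The $\psi$-twist}\label{sec:twist}
Set $v=-1$. On classes of degree $\nu$, multiply $\mE_i^{(r)}$ by $\psi^+(ri,\nu)$ and $\mF_i^{(r)}$ by $\psi^-(ri,\nu)$, where
\[
\psi^+(ri,\nu)=(-1)^{r(\nu_i+\sum_{h\in\Omega,\,h''=i}\nu_{h'})},\qquad
\psi^-(ri,\nu)=(-1)^{r(\nu_i+\omega_i+\sum_{h\in\Omega,\,h'=i}\nu_{h''})} .
\]
The group with these operators is $\mL(\omega^1,\omega^2)^\psi_{-1}$.

Let $\mK$ be the free abelian group on all simple Lusztig sheaves of $Q^{(2)}$, with the rule $[A[1]]=-[A]$. Multiply $\Ind$ and $\Res$ by $(-1)^{\langle\alpha,\beta\rangle_{Q^{(2)}}}$, where $\alpha$ and $\beta$ are the dimensions of the quotient and the subspace. This defines an associative product on $\mK$ and a map $\br:\mK\to\mK\otimes\mK$. Put
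\[
\theta_i^{(r)}=[L_{ri}],\qquad w_k=[L_{\bom^k}],
\]
and let $\mK_I$ be the subring generated by the $\theta_i^{(r)}$ with $i\in I$. The twisted $\mF_i^{(r)}$ is left multiplication by $\theta_i^{(r)}$.

The map $\Delta$ of \cite{FL} is $\Res$ for the quotient $V^1\oplus W^1$ and the subspace $V^2\oplus W^2$, conjugated by Verdier duality and followed by the exchange of factors. Its twist $\Delta^\psi$ carries the same sign as $\br$.

\begin{remark}
In \cite{FL} the letter $\Delta$ is also used between the twisted modules. The sign must then be included: without it the map fails to be linear already for $\mathfrak{sl}_2$ and $\omega^1=\omega^2=1$. Note also that $\psi^\pm$, here and in Nakajima's operators below, is evaluated at the degree of the class being acted on.
\end{remark}

\section{Nakajima's quiver varieties and tensor product varieties}\label{sec:varieties}

From now on, on the framed space, $\mu$ denotes the moment map for $G_V$. A point $(x,y,z)$ is \emph{stable} if $\Ker y$ contains no nonzero $x$-invariant graded subspace. A superscript $s$ indicates the stable locus. We use the following results, valid for every graph without loops.

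\begin{enumerate}
\item[(N1)] The group $G_V$ acts freely on $\mu^{-1}(0)^s$. The quotient $\fM(\nu,\omega)$ is smooth, and is projective over the affine quotient $\fM_0$ of $\mu^{-1}(0)$. The fibre over $0$ is the Lagrangian variety $\fL(\nu,\omega)=(\Lambda_V\times\Hom(V,W))^s/G_V$, where $\Hom$ means graded maps \cite{Na98}.

\item[(N2)] Let $t\in\bC^*$ act on $W^1\oplus W^2$ by $(1,t)$. The fixed locus in $\fL(\nu,\omega)$ is the disjoint union of the products $\fL(\nu^1,\omega^1)\times\fL(\nu^2,\omega^2)$ with $\nu^1+\nu^2=\nu$. The variety $\fZ$ consists of the points of $\fM$ with a limit in this locus as $t\to0$. The part over each product is an affine bundle of pure dimension $\frac12\dim\fM$ \cite[Section 3]{NaT}. The Thom map $\mathrm{Th}$ is pullback along the bundle with $\nu^1=0$, followed by inclusion in $\fZ$. If $W^1=0$, then $\fZ=\fL$.

\item[(N3)] The Hecke correspondence $\fP_i\subset\fM(\nu-i,\omega)\times\fM(\nu,\omega)$ is the smooth variety of pairs in which the first point is a subrepresentation of the second containing $W$. Let $\pr',\pr$ be its projections. The convolution operators
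\[
e_i=\psi^+(i,\nu)\pr'_*\pr^!,\qquad f_i=\psi^-(i,\nu-i)\pr_*\pr'^{\,!}
\]
make $\bH(\fZ,\bQ)$ an integrable $\fg$-module. There is a module isomorphism $\varphi^\omega:\bH(\fL(\omega),\bQ)\to L_1(\lambda)$ taking $[\fL(0,\omega)]$ to $v_\lambda$. See \cite[Theorems 9.4 and 10.2]{Na98} and \cite[Section 5]{NaT}, with the signs of \cite[Section 9.3]{NaQ}.
\end{enumerate}

For $A\in\mD_\nu$, the stable part of $\CC(A)$ descends to a cycle $\CC^s(A)$ on $\fM(\nu,\omega)$.

Let $\Pi\subset\mu^{-1}(0)$ be the closed set where $x$ is nilpotent, $z^2=0$, and $y^1x_{h_1}\cdots x_{h_m}z^1=0$ for all paths, including those of length $0$. The last condition says that $y^1$ kills the $x$-invariant subspace generated by $z^1(W^1)$. Hence $\Pi$ is the set of points of $\Lambda_{V\oplus W}$, the nilpotent variety of $Q^{(2)}$, that preserve a flag of some type $\bnu'\bom^1\bnu''\bom^2$. The next lemma is known \cite{NaT,Ma,Li}.

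\begin{lemma}\label{Pi}
We have $\fZ=\Pi^s/G_V$.
\end{lemma}

\begin{proof}
By projectivity, a point lies in $\fZ$ exactly when its image in $\fM_0$ tends to $0$. The functions on $\fM_0$ are generated by the traces of cycles in $x$ and the entries of the maps $yx_{h_1}\cdots x_{h_m}z$ \cite[Theorem 1.3]{Lu98}. Only the entries of the block $W^1\to W^2$ have positive weight. So the condition is that $x$ be nilpotent and that the other three blocks vanish. By stability, the two blocks with source $W^2$ vanish for all paths exactly when $z^2=0$.
\end{proof}

\begin{lemma}\label{count}
For every quiver without loops, $|\mP_\nu|\le|\Irr\Lambda_V|$.
\end{lemma}

\begin{proof}
Take $\omega_i\ge\nu_i$ for all $i$. Since $L_1(\lambda)=\bU^-/\sum_i\bU^-f_i^{\omega_i+1}$, we get from (L5), specialization of the Serre relations, (N3) and (N1) that
\[
|\mP_\nu|\le\dim\bU^-(\fg)_\nu=\dim L_1(\lambda)_{\lambda-\nu}=|\Irr\fL(\nu,\omega)|\le|\Irr\Lambda_V|.\qedhere
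\]
\end{proof}

\section{Characteristic cycles for Lusztig sheaves}\label{sec:proof}

\subsection{Analysis at a sink}
In this subsection $Q$ is any quiver without loops. For $L\in\mP_\nu$ write
\[
\CC(L)=\sum_{Z\in\Irr\Lambda_V}m(L,Z)[Z],\qquad m(L,Z)\in\mathbb N .
\]
By the definition of $\epsilon_j(L)$,
\begin{equation}\label{ineq}
m(L,Z)\ne0\quad\Longrightarrow\quad\epsilon_j(Z)\ge\epsilon_j(L)\text{ for all }j.
\end{equation}

\begin{lemma}\label{sink}
If $\epsilon_i(L)=\epsilon_i(Z)$, then $m(L,Z)=m(\pi_iL,\rho_iZ)$.
\end{lemma}

\begin{proof}
We may assume that $i$ is a sink. Let $t=\epsilon_i(L)$, and let $V''\subset V$ have dimension $\nu-ti$ and stabilizer $P$. The points of $\bE_V$ preserving $V''$ are just the points of $\bE_{V''}$. Thus $\mF_i^{(t)}\pi_iL$ is the direct image, under $G_V\times^P\bE_{V''}\to\bE_V$, of the perverse sheaf induced by $\pi_iL$.

Restrict to the open set $\{\epsilon_i\le t\}$ of $\bE_V$. There this map is a closed embedding: it identifies $G_V\times^P\{\epsilon_i=0\}$ with $\{\epsilon_i=t\}$, because the subspace is recovered from the images of the incoming arrows. By (L3), the only summand of $\mF_i^{(t)}\pi_iL$ that survives on this open set is $L$.

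Let $S\subset\bE_{V''}$ be the projection of $\rho_iZ$. By (C1), $m(\pi_iL,\rho_iZ)$ is the multiplicity in $\CC(L)$ of the conormal variety of $\overline{G_VS}$. By (L4), $\overline{G_VS}$ is the projection of $Z$, so that conormal variety is $Z$.
\end{proof}

Fix a total order on the vertices. Let $a$ be a simple sheaf or a component, of degree $\nu$. If $\nu\ne0$, some $\epsilon_i(a)$ is positive. This follows from (L1) for a sheaf and from nilpotency for a component. Take the first such $i$ and define the string
\[
s(a)=\big((i,\epsilon_i(a)),\,s(a')\big),\qquad a'=\pi_ia\text{ or }\rho_ia .
\]
In degree $0$ the string is empty. Since $\pi_i$ and $\rho_i$ are bijections, a sheaf or a component is determined by its string. Declare $(j,u)\succ(i,t)$ if $j$ comes before $i$, or if $j=i$ and $u>t$. The lexicographic order on strings is the \emph{refined string order}.

\begin{theorem}\label{tri}
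There is a unique bijection $\Phi:\mP_\nu\to\Irr\Lambda_V$ with $\Phi(L)\subset\SSu(L)$ for all $L$. It preserves every $\epsilon_i$ and $\epsilon_i^*$, and $\Phi\pi_i=\rho_i\Phi$. For every order on the vertices,
\begin{equation}\label{eq:tri}
\CC(L)=[\Phi(L)]+\sum_{Z\succ\Phi(L)}m(L,Z)[Z].
\end{equation}
\end{theorem}

\begin{proof}
We prove two statements by induction on $\dim V$. Both are clear for $V=0$.

\emph{If $m(L,Z)\ne0$, then $s(Z)\succeq s(L)$.} By \eqref{ineq} the first pair of $s(Z)$ is at least that of $s(L)$. If they are equal, apply Lemma \ref{sink} and induction.

\emph{For every $Z$ there is an $L$ with $s(L)=s(Z)$ and $m(L,Z)=1$.} Let $(i,t)$ be the first pair of $s(Z)$. By induction there is a $K$ with $s(K)=s(\rho_iZ)$ and $m(K,\rho_iZ)=1$. Then $\epsilon_i(K)=0$ by \eqref{ineq}, so $K=\pi_iL$ for some $L$ with $\epsilon_i(L)=t$. Lemma \ref{sink} gives $m(L,Z)=1$. By \eqref{ineq} again, $\epsilon_j(L)=0$ for all $j$ before $i$. Hence $s(L)=s(Z)$.

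The resulting map $Z\mapsto L$ is injective, and so bijective by Lemma \ref{count}. Its inverse $\Phi$ preserves strings and satisfies \eqref{eq:tri}.

If $\Phi'$ is another bijection with $\Phi'(L)\subset\SSu(L)$, then $\Phi'(L)\succeq\Phi(L)$ for all $L$. On a finite ordered set this forces $\Phi'=\Phi$. In particular $\Phi$ does not depend on the order of the vertices. Choosing an order that starts with $i$ shows that $\Phi$ preserves $\epsilon_i$ and that $\Phi\pi_i=\rho_i\Phi$.

Finally, apply all this to the opposite quiver and transpose. We obtain a bijection $\Phi'$ with $\Phi'(L)\subset\SSu(L)$ that preserves every $\epsilon_i^*$. By uniqueness it is $\Phi$.
\end{proof}

\subsection{Analysis at a source}
We return to the framed setting.

\begin{proposition}\label{hecke}
Let $A\in\mD_\nu$, and suppose that $\CC^s(A)$ is supported on $\fZ$. For $i\in I$ and $r\ge1$,
\[
\psi^+(ri,\nu)\CC^s(\mE_i^{(r)}A)=\frac{e_i^r}{r!}\CC^s(A),\qquad
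\psi^-(ri,\nu)\CC^s(\mF_i^{(r)}A)=\frac{f_i^r}{r!}\CC^s(A).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a source and to $r=1$.}
Changing the orientation leaves all cycles unchanged. It multiplies $\psi^\pm(ri,\nu)$ by the $r$-th power of a sign independent of $\nu_i$, which affects both sides equally. So assume that $i$ is a source, and use the notation of Section \ref{sec:loc}. Stable points lie over $\bE^\circ$, so we may restrict all complexes to this open set.

Every subspace of $V_i$ now defines a subrepresentation. Thus, after descent along $\phi$, the functor $\mF_i^{(r)}$ is $q_*q'^*[r\nu_i'+r\tilde\nu_i]$ by base change and \eqref{shift}, while $\mE_i^{(r)}$ is $q'_*q^*[-r\nu_i]$. The signs $\psi^\pm$ cancel the signs of these shifts. The twisted functors therefore act on $\eu(A)$ by integration, with respect to Euler characteristic, over nested subspaces $U'\subset U$ with $\dim U/U'=r$. The variety of complete flags in $\bC^r$ has Euler characteristic $r!$. By (C1) it suffices to treat $r=1$, where the signs can be dropped from both sides.

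\emph{Step 2: the cotangent correspondence.}
Normalize descent by $A|_{\bE^\circ}=\phi^*A^\flat[\nu_i^2]$. Since $\nu_i^2-\nu_i'^{\,2}=\nu_i+\nu_i'$, we have, for $A\in\mD_\nu$ and $A'\in\mD_{\nu'}$,
\[
(\mE_iA)^\flat=q'_*q^*A^\flat[\nu'_i],\qquad
(\mF_iA')^\flat=q_*q'^*A'^{\,\flat}[\tilde\nu_i-\nu_i].
\]
The shifts are the relative dimensions of $q$ and $q'$, so (C2) applies to both functors.

Let $\tau:\tilde V\to V_i$ collect the incoming arrows, with the signs $\varepsilon$, so that $\mu_i=\tau\sigma$. Put $\zeta=\sigma\tau$. The quotient by $\GL(V_i)$ of the locus where $\sigma$ is injective and $\tau\sigma=0$ is
\[
T^*X=\{(\dot p,U,\zeta):\dot p\in T^*\dot\bE,\ \Img\zeta\subset U\subset\Ker\zeta\},
\]
and $\CC(A)$ descends to $\CC(A^\flat)$. The variety of pairs $U'\subset U$ is homogeneous under $\GL(\tilde V)$. Hence the bundle in (C2) is
\[
B=\{(\dot p,U',U,\zeta):\Img\zeta\subset U'\subset U\subset\Ker\zeta\},
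\]
with the evident projections $b:B\to T^*X$ and $b':B\to T^*X'$. A point of $B$ is a representation on $V\oplus W$ with a subrepresentation $V'\oplus W$, where $V_i=U$ and $V_i'=U'$.

One of the two representations is stable exactly when the other is. Stability clearly passes to $V'$. If $V'$ is stable, an invariant subspace of $\Ker y$ meets $V'$ in $0$. It is then concentrated at $i$, so it lies in $\Ker\sigma=0$. We may therefore restrict $b$ and $b'$ to the stable loci.

\emph{Step 3: transversality.}
Let $\dot G=\prod_{j\ne i}\GL(V_j)$. An element $\eta$ of its Lie algebra acts on $\tilde V$ by an endomorphism $\tilde\eta$ that is zero on $W_i$. On each of $T^*X$, $T^*X'$ and $B$, the remaining moment map $\dot\mu=(\mu_j)_{j\ne i}$ is given by the same formula
\[
\langle\eta,\dot\mu\rangle=\langle\eta,\mu_{\dot\bE}(\dot p)\rangle-\tr(\tilde\eta\zeta),
\]
where $\mu_{\dot\bE}$ is the moment map of $T^*\dot\bE$. We claim that $\dot\mu$ is a submersion on $B^s$. Suppose that the function $\langle\eta,\dot\mu\rangle$ is critical at a stable point.
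\begin{itemize}
\item Varying $\dot p$ shows that $\eta$ commutes with the $x_h$ not adjacent to $i$, and that $y_j\eta_j=0$ for $j\ne i$.
\item Varying $\zeta$ in $\Hom(\tilde V/U,U')$ shows that $\tilde\eta U'\subset U$.
\item Moving $(U',U,\zeta)$ by $\GL(\tilde V)$ shows that $\tilde\eta\zeta=\zeta\tilde\eta$.
\end{itemize}
Put $S_j=\eta_jV_j$ for $j\ne i$, and $S_i=\tilde\eta U'\subset V_i$. The outgoing arrows map $S_i$ into $\tilde\eta\tilde V=0\oplus\bigoplus_{h'=i}S_{h''}$. The incoming arrows map this space to $\zeta\tilde\eta\tilde V=\tilde\eta\zeta\tilde V\subset S_i$. So $S$ is $x$-invariant and is killed by $y$. Stability gives $S=0$, hence $\eta=0$, which proves the claim. With $U'=U$, the same argument applies to $(T^*X)^s$ and to $(T^*X')^s$.

The zero fibres of $\dot\mu$ in these three stable loci are thus smooth, and $b,b'$ are transverse to the zero fibres in their targets. Our cycles are supported on these fibres. Their refined pullbacks can therefore be computed inside the zero fibres \cite[Sections 6.2 and 6.6]{Fu}. The quotients of the three fibres by the free action of $\dot G$ are $\fP_i$, $\fM(\nu,\omega)$ and $\fM(\nu',\omega)$. Refined pullback and proper pushforward commute with smooth base change. Hence $b'_*b^!$ and $b_*b'^{\,!}$ descend to $\pr'_*\pr^!$ and $\pr_*\pr'^{\,!}$, as required.
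\end{proof}

\subsection{Characteristic cycles for framed quivers}
We apply Theorem \ref{tri} to $Q^{(2)}$.

\begin{proposition}\label{framed}
A simple Lusztig sheaf $L$ belongs to $\mP_{\nu,\omega^1,\omega^2}$ if and only if $\Phi(L)\subset\Pi$. In that case $\SSu(L)\subset\Pi$. As $\nu$ varies, these sheaves span $\mK_Iw_1\mK_Iw_2$.
\end{proposition}

\begin{proof}
If $L\in\mP_{\nu,\omega^1,\omega^2}$, then $\Phi(L)\subset\SSu(L)\subset\Pi$ by (L1). It is also clear that $\mK_Iw_1\mK_Iw_2$ lies in the span of these sheaves. Conversely, let $Z=\Phi(L)\subset\Pi$. We show by induction on $\dim(V\oplus W)$ that $L\in\mP_{\nu,\omega^1,\omega^2}$ and $[L]\in\mK_Iw_1\mK_Iw_2$.

Suppose first that $t=\epsilon_i(L)>0$ for some $i\in I$. For this $i$ we use a further descending induction on $t$. The conditions defining $\Pi$ pass to subrepresentations, so the claim holds for $\pi_iL$, as $\Phi(\pi_iL)=\rho_iZ$. All simple summands of $\mF_i^{(t)}\pi_iL$, including $L$, therefore lie in $\mP_{\nu,\omega^1,\omega^2}$. By (L3), $[L]$ differs from $\pm\theta_i^{(t)}[\pi_iL]$ by a combination of such sheaves with larger $\epsilon_i$. The claim follows.

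Otherwise, at a general point of $Z$ the space $V$ is spanned by the images of $x$ and $z^1$. Since $x$ is nilpotent, $V$ is generated by $z^1(W^1)$, and so $y^1=0$. If $W^1=0$, then $V=0$ and $[L]=w_2$. If $W^1\ne0$, each $\epsilon_{i^1}(L)=\epsilon_{i^1}(Z)$ has its largest possible value $\omega_i^1$. Applying (L3) at the vertices $i^1$ gives $L=\Ind(L_{\bom^1}\boxtimes K)$, with no other summands. Here $\Phi(K)$ is obtained from $Z$ by deleting $W^1$, so induction applies to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (C3), objects of $\mN_i$ have singular support in $\{\epsilon_i^*>0\}$, which contains no stable point. So $\CC^s$ vanishes on $\mN$. By Lemma \ref{Pi} and Proposition \ref{framed}, it defines a map $\mL(\omega^1,\omega^2)_{-1}\to\bH(\fZ,\bZ)$.

A simple sheaf with $\epsilon_i^*>0$ lies in $\mN_i$, as one sees by making $i$ a source. Thus $\mL(\omega^1,\omega^2)_{-1}$ is spanned by the sheaves in the sets
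\[
\mP^s_\nu=\{L\in\mP_{\nu,\omega^1,\omega^2}:\epsilon_i^*(L)=0\text{ for all }i\in I\}.
\]
On the other side, a point with $x$ nilpotent is stable exactly when $\epsilon_i^*=0$ for all $i\in I$. Indeed, a nonzero invariant subspace contains a nonzero homogeneous vector killed by $x$. By (N2) and Lemma \ref{Pi}, the components of $\fZ$ therefore correspond to the components of $\Lambda_{V\oplus W}$ that lie in $\Pi$ and have $\epsilon_i^*=0$ for all $i\in I$.

Since $\Phi$ preserves $\epsilon_i^*$, Proposition \ref{framed} shows that it matches $\mP^s_\nu$ with these components. Restricting \eqref{eq:tri} to the stable locus gives the formula in (c). So $\CC^s$ maps a spanning set bijectively to a $\bZ$-basis, and is an isomorphism of groups. It preserves weights, and by Proposition \ref{hecke} it carries the twisted functors to the divided powers of $e_i$ and $f_i$. Hence both sides are $\UZ(\fg)$-modules and $\CC^s$ is linear. This proves (a) and (c).

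For a single framing take $W^1=0$. If the framing vertices are ordered last, the order on components is the refined string order of $Q$. By Proposition \ref{framed}, the module $\mL(\omega)^\psi_{-1}$ is generated over $\UZ^-(\fg)$ by the constant sheaf in degree $0$, whose cycle is $[\fL(0,\omega)]$. Thus $\varphi^\omega\CC^s$ is an isomorphism onto $\UZ^-(\fg)v_\lambda$ that sends this generator to $v_\lambda$. This proves (b).
\end{proof}

\subsection{Nakajima's conjecture}\label{sec:conj}

\begin{proof}[Proof of Theorem \ref{conj}]
By Theorem \ref{tri} and (C1), the map $\eu$ is injective on $\mK$. This lets us compute with functions, as in \cite{He}. The twists cancel the signs of the shifts, and we get
\[
(uu')(x)=\int_S u(x|_{V/S})\,u'(x|_S),\qquad (\br u)(x',x'')=u(x'\oplus x'').
\]
Here $V$ is a graded space for $Q^{(2)}$, and the integral is over invariant subspaces, with respect to Euler characteristic. The second formula holds because $u$ is invariant under scaling on each fibre of $\kappa$, so only the origin contributes.

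Scaling $x''$ against $x'$ gives a $\bC^*$-action on the invariant subspaces of $x'\oplus x''$. It preserves the integrand, and its fixed points are the direct sums $S'\oplus S''$. So $\br$ is a ring homomorphism, and
\[
\br(\theta_j^{(t)})=\sum_{a+b=t}\theta_j^{(a)}\otimes\theta_j^{(b)} .
\]
Verdier duality does not affect functions. Hence $\Delta^\psi$ is the component of $\br$ with $W^2$ in the first factor and $W^1$ in the second.

Let $\mI\subset\mK$ be spanned by the simple sheaves with $\epsilon_i^*>0$ for some $i\in I$. Then
\[
\mI=\sum_{i\in I,\ t>0}\mK\theta_i^{(t)} .
\]
The right side lies in $\mI$ by (L1). The other inclusion follows from the transpose of (L3), by descending induction on $\epsilon_i^*$. Consequently $\br$ descends to $\mK/\mI$. By the proof of Theorem \ref{main}, our three modules are the images in $\mK/\mI$ of $\mK_Iw_1\mK_Iw_2$, $\mK_Iw_2$ and $\mK_Iw_1$. For $u,u'\in\mK_I$ we find
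\begin{equation}\label{Delta}
\Delta^\psi(uw_1u'w_2)=\br(u)(1\otimes w_1)\br(u')(w_2\otimes1)=\br(u)(u'w_2\otimes w_1).
\end{equation}
The last equality holds because every term of $\br(u')$ except $u'\otimes1$ has its second factor in the left ideal $\mI$.

Formula \eqref{Delta} shows that $\Delta^\psi$ maps to the stated tensor product and commutes with the $f_i$. For homogeneous $u$, the element $\br(u)$ is $1\otimes u$ plus terms whose second factor has smaller degree. Induction on this degree shows that $\Delta^\psi$ is surjective, and that the vectors $m\otimes w_1$ generate its target. By Theorem \ref{main} and (N2), the source and target have the same finite rank in each degree. Thus $\Delta^\psi$ is bijective.

Fix $i$ and the $\nu_j$ with $j\ne i$, and sum over $\nu_i$. Over $\bQ$ this gives finite-dimensional $\mathfrak{sl}_2$-modules $M$ and $N$ in the source and the target. The vector $\Delta^\psi\in\Hom(M,N)$ has weight zero and is killed by $f_i$, so it is killed by $e_i$. Therefore $\Delta^\psi$ is a module isomorphism.

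It remains to identify the Thom map. Left multiplication by $w_1$ is direct image under the embedding $\{y^1=0\}\subset\bE_{V\oplus W}$, with no shift or sign. By (C1) it pulls a cycle back along the vector bundle
\[
\{[x,y,z]\in\fZ:y^1=0\}\longrightarrow\fL(\nu,\omega^2)
\]
that forgets $z^1$. On this bundle, the action of $t$ in (N2) followed by the scalar $t\in G_V$ fixes $x$ and $y^2$ and multiplies $z^1$ by $t$. So the projection is the limit map. The total space is closed and of pure dimension $\frac12\dim\fM$, so it is the bundle of (N2) with $\nu^1=0$. Hence
\[
\CC^s(w_1m)=\mathrm{Th}(\CC^s(m))\qquad\text{for all }m\in\mL(\omega^2)^\psi_{-1}.
\]
By \eqref{Delta} we have $\Delta^\psi(w_1m)=m\otimes w_1$, and $\CC^s(w_1)=[\fL(0,\omega^1)]$. This gives the stated formula for $\delta$. The formula determines $\delta^{-1}$ on a generating set, which proves uniqueness.
\end{proof}

\end{document}
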